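\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}

\title{Almost global in-phase oscillations in heterogeneous networks of synaptically-coupled slow-fast oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global dynamics of a strongly connected directed network of damped slow-fast oscillators with excitatory synaptic coupling, up to and past the onset of oscillations. The nodes may differ in gain, time constant and nonlinearity, and diffusive coupling may also be present. For a sufficiently small timescale ratio, we prove that the rest state is globally asymptotically stable up to and including the Hopf threshold. Above it, in a window of gains that does not shrink with the timescale ratio, a unique limit cycle attracts every solution outside a manifold of codimension two. The window contains both harmonic and relaxation oscillations. Throughout it, the leading-order pattern is given by a Perron-Frobenius eigenvector, and the amplitude and period by an explicit van der Pol equation.
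\end{abstract}

\section{Introduction}

The standard route to a collective rhythm in a network of damped nodes is the Hopf bifurcation theorem. It leaves two questions unanswered. First, it says nothing about solutions that start far from equilibrium, so competing rhythms are not excluded. Second, it applies in an unquantified neighborhood of the bifurcation, which in a slow-fast system may vanish with the timescale ratio $\eps$. Both questions matter for the suprachiasmatic nucleus, where a robust rhythm is produced by neurons many of which do not oscillate in isolation \cite{webb}.

Juarez-Alvarez and Franci \cite{jf21} modeled this situation by nodes with fast positive and slow negative feedback, coupled through saturated excitatory synapses. For identical nodes and small $\eps$, they proved that a Hopf bifurcation occurs in the direction of the Perron-Frobenius eigenvector of the adjacency matrix. They left global results and heterogeneous populations as open problems. Their later work \cite{jf24} allows signed matrices and self-loops and determines the stability of the bifurcating cycle, and \cite{vjc} designs controllers for the same model. The analysis in \cite{jf24} remains local, with a common time constant and nonlinearity.

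This paper addresses both open problems. First, we prove that the Hopf threshold of a heterogeneous network is also its threshold for \emph{global} stability, and we compute it to first order in $\eps$ (Theorem~\ref{th:rest}). Second, we give the complete phase portrait in a window above the threshold whose upper end is \emph{independent of $\eps$}: there is exactly one periodic orbit, and it attracts almost every solution (Theorem~\ref{th:main}). Third, we obtain the pattern, amplitude and period of this orbit, uniformly from the Hopf bifurcation to the relaxation regime. The heterogeneity need not be small, and the digraph need not be symmetric or regular.

The closest global results that we know are those of Sepulchre and Stan \cite{ss05,ss07}, extended to non-identical oscillators in \cite{krs}. They obtain an almost globally stable cycle near the bifurcation of a fixed Lur'e system, assuming passivity at criticality, possibly with multipliers. We borrow their strategy of confining the attractor to a center manifold. We assume no passivity at the Hopf point, and uniformity in $\eps$ leads us to a center manifold of dimension $N+1$, for $N$ nodes, instead of two. Other results for heterogeneous networks use strong diffusive coupling \cite{ls20} or nodes that oscillate intrinsically \cite{ls22}. Cooperative saturated networks without slow feedback are studied in \cite{fa}. The passage from Hopf to relaxation oscillations is classical in the plane \cite{be,ks}, and the van der Pol equation appears near a cusp of a two-cell network in \cite{kp}.

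\section{Notation and definitions}

We write $|\cdot|$ for the Euclidean norm and $I$ for the identity matrix. The letters $c,C$ denote positive constants that may change from line to line. These constants, and those in $O(\cdot)$, may depend on the network but not on $\eps$ or on the coupling gain.

\begin{defn}
A \emph{sigmoid} is a bounded $C^\infty$ function $S:\R\to\R$ with $S(0)=0$, $0<S'(s)<S'(0)=1$ for $s\ne0$, and $S'''(0)<0$.
\end{defn}

An example is $\tanh$. Every sigmoid has $S''(0)=0$, but it need not be odd. The nondegeneracy condition $S'''(0)<0$ is the one imposed in \cite{jf24}.

A matrix is \emph{Metzler} if its off-diagonal entries are non-negative. By the Perron-Frobenius Theorem \cite{bp}, an irreducible Metzler matrix has a simple real \emph{leading eigenvalue} with positive left and right eigenvectors, and its other eigenvalues have smaller real part.

Invariant sets are nonempty and invariant in both time directions. If all solutions eventually remain in a fixed bounded set, there is a largest compact invariant set $\cA$, the \emph{global attractor}. It contains all forward limit sets and is asymptotically stable \cite{hale}. We repeatedly use the fact that the time derivative of a $C^1$ function vanishes wherever the function attains its maximum or minimum over a compact invariant set.

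Let $\Phi(X)=X-X^3/3$. For $m>0$ the van der Pol system
\begin{equation}\label{eq:vdp}
X'=-Y+m\Phi(X),\qquad Y'=X
\end{equation}
has exactly one periodic orbit, which attracts all nonzero solutions \cite[Ch.~10]{hs}. We denote its period by $T_{\rm vdP}(m)$ and the maximum of $X$ on it by $a_{\rm vdP}(m)$. This orbit is hyperbolic. Indeed, $\Theta=XY'-YX'$ satisfies $\Theta'=m\Phi'(X)\Theta+\frac23mX^4$. On the orbit, $\Theta$ is positive where $X=0$, hence everywhere, and so the integral of the divergence is $-\frac23m\oint X^4/\Theta<0$.

\section{A heterogeneous network of slow-fast oscillators}

For $i=1,\dots,N$, consider
\begin{equation}\label{eq:model}
\begin{split}
\dot x_i&=-x_i-y_i+\sum_{j}A^d_{ij}(x_j-x_i)+S_i\Big(\alpha_ix_i+\beta\sum_jA_{ij}x_j\Big),\\
\dot y_i&=\eps\kappa_i(x_i-y_i).
\end{split}
\end{equation}
Node $i$ has its own sigmoid $S_i$, cellular gain $\alpha_i\ge0$ and slow rate $\kappa_i>0$. The excitatory and diffusive adjacency matrices $A\neq0$ and $A^d$ are non-negative with zero diagonal. These data are fixed, while $\eps>0$ and the network gain $\beta\ge0$ vary. The model of \cite{jf21} is the case $S_i=S$, $\kappa_i=1$.

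Let $L$ be the in-degree Laplacian of $A^d$ and put
\[
K={\rm diag}(\kappa_i),\qquad W_\beta={\rm diag}(\alpha_i)+\beta A,\qquad M_\beta=W_\beta-I-L .
\]
Then \eqref{eq:model} reads $\dot x=F_\beta(x)-y$, $\dot y=\eps K(x-y)$, where $F_\beta$ has Jacobian $M_\beta$ at $0$. Let $\mu(\beta)$ be the largest real part of an eigenvalue of $M_\beta$. Our standing assumptions are:
\begin{itemize}
\item $A+A^d$ is irreducible, that is, the union of the two digraphs is strongly connected;
\item $\mu(0)<0$, which holds in particular if all $\alpha_i<1$.
\end{itemize}
For $\beta>0$, $\mu(\beta)$ is a simple eigenvalue with positive eigenvectors, so it is smooth and has positive derivative. It tends to infinity with $\beta$, because some directed cycle contains an excitatory edge. Hence it has exactly one zero $\beta_*$, and we may use $\mu$ as the parameter in place of $\beta$. It measures the combined cellular and network positive feedback.

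Write $M=M_{\beta_*}$ and $W=W_{\beta_*}$. Choose $v,w>0$ with $Mv=0$, $w^\top M=0$, $w^\top v=1$, and let $P={\rm diag}(w_i/v_i)$. Let $G$ be the group inverse of $M$, defined by $MG=GM=I-vw^\top$, $Gv=0$, $w^\top G=0$. The matrix $(w_iM_{ij}v_j)$ has zero row and column sums, which gives the classical identity
\begin{equation}\label{eq:PM}
x^\top PMx=-\tfrac12\sum_{i\ne j}w_iM_{ij}v_j\Big(\frac{x_i}{v_i}-\frac{x_j}{v_j}\Big)^2\le0 .
\end{equation}
Since $x=(w^\top x)v+MGx$ and $Pv=w$, we also have
\begin{equation}\label{eq:PG}
x^\top PGx=(Gx)^\top PM(Gx)\le0 .
\end{equation}
Both forms vanish only on $\R v$. Our formulas involve three positive constants,
\begin{equation}\label{eq:const}
\bar\kappa=\sum_iw_iv_i\kappa_i,\qquad
\theta=\frac{w^\top K(I-G)Kv}{\bar\kappa},\qquad
\gamma=-\frac12\sum_iw_iS_i'''(0)(Wv)_i^3 .
\end{equation}
By \eqref{eq:PG} with $x=Kv$, we have $\theta\bar\kappa\ge\sum_iw_iv_i\kappa_i^2\ge\bar\kappa^2$. Thus $\theta\ge\bar\kappa$, with equality exactly when all $\kappa_i$ coincide.

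\section{Two reduction lemmas}

The first lemma confines the long-term dynamics to a neighborhood of the origin that does not depend on $\eps$.

\begin{lem}\label{lem:small}
If $\mu\le0$, the origin of \eqref{eq:model} is globally asymptotically stable for every $\eps>0$. If $\mu>0$, there is a global attractor $\cA$, and $\max_\cA(|x|+|y|)\to0$ as $\mu\downarrow0$, uniformly in $\eps\in(0,1]$.
\end{lem}

\begin{proof}
The function $V=\frac12(x^\top Px+\eps^{-1}y^\top PK^{-1}y)$ satisfies
\[
\dot V=x^\top PF_\beta(x)-y^\top Py .
\]
Let $x\ne0$ and $\bar x=(|x_1|,\dots,|x_N|)$. For $\beta\le\beta_*$ we have $x_iS_i((W_\beta x)_i)\le\bar x_i(W\bar x)_i$, strictly whenever the right side is positive. Hence $x^\top PF_\beta(x)\le\bar x^\top PM\bar x\le0$. The second inequality is strict unless $\bar x$ is a positive multiple of $v$, and in that case the first is strict. So $\dot V$ is negative definite, which proves the first claim.

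In the same way, $-x^\top P(I+L)x\le\bar x^\top PM\bar x-\bar x^\top PW\bar x<0$. As the sigmoids are bounded, $x^\top PF_\beta(x)\le-c|x|^2+C|x|$ for every $\beta$, so $\cA$ exists. Combining this bound with negativity at $\beta_*$ and compactness, for each $r>0$ we find $c_r>0$ such that
\begin{equation}\label{eq:cr}
x^\top PF_\beta(x)\le-c_r|x|^2\qquad\text{for } |x|\ge r
\end{equation}
and all $\beta$ sufficiently close to $\beta_*$.

At a maximum of $V$ on $\cA$ we have $x^\top PF_\beta(x)=y^\top Py\ge0$, so there $|x|<r$ and $|y|\le Cr$, with $C$ independent of $r$. Therefore $|y|^2\le C\eps V\le Cr^2$ on all of $\cA$. Since $r$ is arbitrary, $\max_\cA|y|\to0$ uniformly in $\eps$. At a maximum of $x^\top Px$ on $\cA$ we have $x^\top PF_\beta(x)=x^\top Py$. By \eqref{eq:cr}, either $|x|<r$ or $c_rr\le C|y|$ at that point, and the second alternative fails for small $\mu$.
\end{proof}

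The second lemma describes the dynamics in that neighborhood. Set $p=(\eps,\mu)$.

\begin{lem}\label{lem:nf}
There is $r_0>0$ such that, for small $|p|$, model \eqref{eq:model} has a locally invariant manifold $\mathcal M$ with coordinates $u=(\xi,\eta,z)\in\R\times\R\times\R^{N-1}$, $|u|<r_0$, centered at the origin, in which
\begin{equation}\label{eq:nf}
\dot\xi=\nu\xi-\eta-\tfrac13\xi^3+f(u),\qquad \dot\eta=\omega^2\xi,\qquad \dot z=\omega^2\big(Bz+g(u)\big).
\end{equation}
Moreover, uniformly in $p$:
\begin{enumerate}
\item[(i)] $\nu=\mu-\theta\eps+O(|p|^2)$, $\omega^2=\eps(\bar\kappa+O(|p|))$ and $B$ are $C^2$ functions of $p$, and $z^\top Bz\le-c|z|^2$;
\item[(ii)] $f$ and $g$ are bounded in $C^4$ and vanish at $0$ together with their first and second derivatives, and $\partial_\xi^3f(0)=0$;
\item[(iii)] on $\mathcal M$, $x=\gamma^{-1/2}\xi v+O(|p||\xi|+|\xi|^3+|\eta|+|z|)$;
\item[(iv)] in a fixed neighborhood of the origin of $\R^{2N}$, the $N-1$ directions normal to $\mathcal M$ are exponentially contracted, and every compact invariant set lies in $\mathcal M$.
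\end{enumerate}
\end{lem}

\begin{proof}
\emph{Center manifold.} Append the equation $\dot p=0$, allowing $\eps$ of either sign. At the origin with $p=0$ the linearization is $\dot x=Mx-y$, $\dot y=0$, $\dot p=0$. Its center subspace is $\{x=\xi v+Gy\}$, where for now $\xi=w^\top x$. The remaining eigenvalues are those of the Hurwitz matrix $M|_{w^\perp}$. The Center Manifold Theorem \cite[Sec.~3.2]{gh} gives a locally invariant $C^8$ graph $x=h(\xi,y,p)$ tangent to the center subspace.

By invariance, $q=x-h(w^\top x,y,p)\in w^\perp$ satisfies $\dot q=\mathcal N(x,y,p)q$, with $\mathcal N$ continuous and $\mathcal N(0)=M|_{w^\perp}$. A fixed positive definite quadratic form in $q$ therefore decays exponentially in a fixed neighborhood. This proves (iv), and in particular $h(0,0,p)=0$.

For each small $p$, $h$ has no quadratic terms in $(\xi,y)$. Indeed, \eqref{eq:model} has none, so the quadratic part of the manifold, written as a graph over its tangent space, solves a homogeneous homological equation. The eigenvalues of that equation are $\lambda+\lambda'-\lambda''$, with $\lambda,\lambda'$ tangential and $\lambda''$ normal eigenvalues of the Jacobian. They are nonzero because $\lambda,\lambda'\to0$ as $p\to0$.

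\emph{Linear part.} On $\mathcal M$ we have $\dot\xi=w^\top(F_\beta(h)-y)$ and $\dot y=\eps K(h-y)$. Since $w^\top M_\beta=(\beta-\beta_*)w^\top A$ and $\mu'(\beta_*)=w^\top Av$, the linear part is
\[
\dot\xi=\mu_1\xi-\tilde w^\top y,\qquad \dot y=\eps(b\xi+Dy),
\]
where $\mu_1=\mu+O(|p|^2)$ and $(\tilde w,b,D)=(w,Kv,K(G-I))+O(|p|)$. In the variables $\eta=\tilde w^\top y$ and $z=y-b\,(w^\top y)/(w^\top b)\in w^\perp$ it becomes
\[
\dot\xi=\mu_1\xi-\eta,\qquad\dot\eta=\eps(k\xi+d_{11}\eta+d_{12}z),\qquad\dot z=\eps(d_{21}\eta+D_{22}z).
\]
At $p=0$ we have $y=z+Kv\,\eta/\bar\kappa$, so $k=\bar\kappa$ and $d_{11}=-\theta$. Also at $p=0$, the identity $z^\top Pv=0$ and \eqref{eq:PG} give
\begin{equation}\label{eq:D22}
z^\top PK^{-1}D_{22}z=z^\top P(G-I)z\le-z^\top Pz .
\end{equation}
We identify $w^\perp$ with $\R^{N-1}$ through a basis that is orthonormal for $PK^{-1}$.

\emph{Decoupling.} We use a variant of the Chang transformation \cite{kko}. Put $\tilde z=z-\eps e_1\xi-e_2\eta$ and $B_1=D_{22}-e_2d_{12}$. The linear system gives $\dot{\tilde z}=\eps B_1\tilde z$, provided that the vectors $e_1,e_2$ solve
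\[
ke_2=(\eps B_1-\mu_1I)e_1,\qquad e_1=-d_{21}+(d_{11}I-B_1)e_2 .
\]
At $p=0$ these equations have the nondegenerate solution $(e_1,e_2)=(-d_{21},0)$, which the Implicit Function Theorem continues to small $p$. Define
\[
d_1=d_{11}+d_{12}e_2,\qquad\nu=\mu_1+\eps d_1,\qquad k_1=k+\eps d_{12}e_1+\mu_1d_1,\qquad\omega^2=\eps k_1 .
\]
Eliminating $\xi$ from the linear system yields $\ddot\eta-\nu\dot\eta+\omega^2\eta=\eps d_{12}(\eps B_1-\mu_1I)\tilde z$. Hence
\[
\tilde\eta=\eta-d_{12}(\eps B_1-\mu_1I)(\eps B_1^2-\nu B_1+k_1I)^{-1}\tilde z
\]
satisfies $\ddot{\tilde\eta}-\nu\dot{\tilde\eta}+\omega^2\tilde\eta=0$ along the linear system. With $B=B_1/k_1$, these formulas and \eqref{eq:D22} give (i).

\emph{Nonlinear terms.} Both $\tilde\eta$ and $\tilde z$ are linear in $(\eps\xi,y)$, so their derivatives along the nonlinear flow on $\mathcal M$ contain the factor $\eps$. We can therefore \emph{define} $\tilde\xi$ by $\dot{\tilde\eta}=\omega^2\tilde\xi$, as a $C^7$ function of $(\xi,y,p)$, including at $\eps=0$. At $p=0$,
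\[
\tilde\xi=\xi+(d_{11}\eta+d_{12}z)/\bar\kappa+O(|(\xi,y)|^3),\qquad\tilde\eta=\eta,\qquad\tilde z=z .
\]
So $(\tilde\xi,\tilde\eta,\tilde z)$ are coordinates on a fixed neighborhood for all small $p$. The change of coordinates has no quadratic terms. The transformed system thus has the linear part of \eqref{eq:nf} and no quadratic terms.

For $p=0$ the curve $y=0$ in $\mathcal M$ is invariant, and on it $\dot\xi=w^\top F_{\beta_*}(h)=-\frac13\gamma\xi^3+O(\xi^4)$. Hence the coefficient of $\tilde\xi^3$ in $\dot{\tilde\xi}$ is $-\frac13\gamma_p$, with $\gamma_p=\gamma+O(|p|)$. Renaming $(\sqrt{\gamma_p}\,\tilde\xi,\sqrt{\gamma_p}\,\tilde\eta,\tilde z)$ as $(\xi,\eta,z)$ gives \eqref{eq:nf}, (ii) and (iii).
\end{proof}

Together, the two lemmas show that for any small $r_0$ and all sufficiently small $|p|$, the global attractor of \eqref{eq:model} is a compact invariant set of \eqref{eq:nf} inside $|u|<r_0$. From now on we take $r_0$, and then $|p|$, as small as needed. By (ii) and Taylor's formula,
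\begin{equation}\label{eq:fg}
|f|+|u||\partial_\xi f|\le C|u|^2(\xi^2+|\eta|+|z|),\qquad |g|\le C|u|^3,\qquad |\nabla f|+|\nabla g|\le C|u|^2 .
\end{equation}

\section{No rhythm can be sustained up to the Hopf threshold}

We first show that an invariant set other than the origin needs $\nu>0$ and has a minimal amplitude.

\begin{lem}\label{lem:lower}
Let $|p|$ be small and let $\Omega\ne\{0\}$ be a compact invariant set of \eqref{eq:model}. Then $\nu>0$, and $\Omega$ contains a point with $\xi^2\ge2\nu$.
\end{lem}

\begin{proof}
The function $E=\frac12(\xi^2+\eta^2/\omega^2)$ satisfies $\dot E=\nu\xi^2-\frac13\xi^4+\xi f$. By \eqref{eq:fg} and Young's inequality, $|\xi f|\le\frac1{12}\xi^4+C_1(\eta^4+|z|^4)$, with $C_1$ independent of the small $r_0$. Put $\Lambda=C_1+2$ and $Q=\Lambda\xi\eta^3+|z|^2/\omega^2$. Then
\begin{align*}
\dot Q&=\Lambda\eta^3(\nu\xi-\eta-\tfrac13\xi^3+f)+3\Lambda\omega^2\xi^2\eta^2+2z^\top(Bz+g)\\
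&\le-\Lambda\eta^4-c|z|^2+C(|\nu|+\omega^2+r_0^2)|u|^4 .
\end{align*}
For small $r_0$ and $|p|$ we have $c|z|^2\ge\Lambda|z|^4$, and the last term is at most $\frac1{12}\xi^4+\eta^4+|z|^4$. Thus $\dot Q+|\xi f|\le\frac16\xi^4-\eta^4-|z|^4$, and
\begin{align}
\dot E+\dot Q&\le\nu\xi^2-\tfrac16\xi^4-\eta^4-|z|^4,\label{eq:plus}\\
\dot E-\dot Q&\ge\nu\xi^2-\tfrac12\xi^4+\eta^4+|z|^4.\label{eq:minus}
\end{align}
Each of the functions $E\pm Q$ attains its maximum or its minimum over $\Omega$ at a nonzero point, where its derivative vanishes. For $E+Q$, \eqref{eq:plus} then forces $\nu>0$. For $E-Q$, \eqref{eq:minus} forces $\xi\ne0$ and $\xi^2\ge2\nu$ at that point.
\end{proof}

By Lemma~\ref{lem:nf}(i), the equation $\nu=0$ defines a curve $\mu=\mu_H(\eps)$, with
\begin{equation}\label{eq:muH}
\mu_H(\eps)=\theta\eps+O(\eps^2),\qquad\nu=(\mu-\mu_H(\eps))(1+O(|p|)).
\end{equation}
The spectrum at the origin consists of the roots of $\lambda^2-\nu\lambda+\omega^2$ and $2N-2$ eigenvalues with negative real part. Hence $\mu_H$ is the Hopf threshold. If $K=I$, the leading eigenvector of $M_\beta$ produces the eigenvalues $\pm i\sqrt{\eps(1-\eps)}$ at $\mu=\eps$, so $\mu_H(\eps)=\eps$ exactly.

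\begin{theo}\label{th:rest}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the origin of \eqref{eq:model} is globally asymptotically stable for every $\beta\ge0$ with $\mu(\beta)\le\mu_H(\eps)$.
\end{theo}

\begin{proof}
For $\mu\le0$ apply Lemma~\ref{lem:small}. For $0<\mu\le\mu_H(\eps)$, $|p|$ is small and $\nu\le0$, so Lemma~\ref{lem:lower} gives $\cA=\{0\}$.
\end{proof}

The threshold in Theorem~\ref{th:rest} is exact, since the origin is unstable immediately above it. In particular, no oscillation of any amplitude precedes the Hopf bifurcation.

\section{Network and cellular positive feedback select a unique in-phase rhythm}

We now take $\nu>0$ and set
\[
m=\frac\nu\omega=\frac{\mu-\mu_H(\eps)}{\sqrt{\bar\kappa\eps}}\,\big(1+O(|p|)\big).
\]
In every neighborhood of $p=0$, $m$ takes all positive values. Our estimates must therefore be uniform in $m$.

\subsection{Size of the attractor}

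\begin{lem}\label{lem:upper}
For small $|p|$ with $\nu>0$, every point of $\cA$ satisfies
\[
|\xi|\le C\sqrt\nu,\qquad|\eta|\le C\sqrt\nu\,(\omega+\nu),\qquad|z|\le C\nu^{3/2}.
\]
\end{lem}

\begin{proof}
Let $a=\max_\cA|\xi|$ and $\bar u=\max_\cA|u|$. The origin is unstable, so $a^2\ge2\nu$ by Lemma~\ref{lem:lower}. At a maximum of $|z|^2$ we have $z^\top(Bz+g)=0$, whence $|z|\le C\bar u^3$ on $\cA$. Over a time interval of length $1/\omega$, $\eta$ changes by at most $\omega a$. Averaging the $\xi$-equation over such an interval gives $|\eta|\le(3\omega+\nu)a+C\bar u^3$ on $\cA$. For small $r_0$ and $|p|$ it follows that $\bar u\le2a$ and
\begin{equation}\label{eq:apriori}
|\eta|\le Ca(\omega+a^2),\qquad|z|\le Ca^3,\qquad|f|\le Ca^3(a+\omega)\qquad\text{on }\cA .
\end{equation}
It remains to prove $a^2\le C\nu$.

In this proof only, set $X=\xi/a$, $Y=\eta/(a\omega)$ and $n=a^2/(3\omega)$. In the time $\omega t$, solutions in $\cA$ satisfy
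\[
X'=-Y-n(X^3+e),\qquad Y'=X,\qquad |X|\le1,\qquad |e|\le d:=3\nu/a^2+C(a+\omega),
\]
where $e=-3(\nu\xi+f)/a^3$. We claim that $d\ge60^{-2}$, and we may assume $d\le\frac14$.

Let $s=\min\{n\sqrt d,\,1/(2n)\}\le\frac12$ and $\Psi=\frac12(X^2+Y^2)+sXY$. Then $\Psi$ lies between $\frac14(X^2+Y^2)$ and $\frac34(X^2+Y^2)$. Using
\[
sn|Y||X^3+e|\le\tfrac s2Y^2+\tfrac n2(X^4+d^2),\qquad sX^2\le n(\tfrac14X^4+d),
\]
we obtain
\[
\Psi'=-nX(X^3+e)+sX^2-sY^2-snY(X^3+e)\le n(3d-\tfrac14X^4)-\tfrac s2Y^2 .
\]
At a maximum of $\Psi$ on $\cA$ this gives $X^2\le4\sqrt d$ and $Y^2\le6dn/s\le6\sqrt d\,(1+n^2)$. Hence $X^2+Y^2\le30\sqrt d\,(1+n^2)$ on all of $\cA$. At a point of $\cA$ with $|X|=1$ we have $X'=0$, so $|Y|\ge\frac34n$ and $X^2+Y^2\ge\frac12(1+n^2)$. This proves the claim.

Taking $r_0$ and $|p|$ so small that $C(a+\omega)\le\frac12\,60^{-2}$, we conclude that $3\nu/a^2\ge\frac12\,60^{-2}$.
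\end{proof}

Lemma~\ref{lem:upper} suggests the scaling $\xi=\sqrt\nu X$, $\eta=\omega\sqrt\nu\,Y$, $z=\nu Z$, $\tau=\omega t$. It turns \eqref{eq:nf} into
\begin{equation}\label{eq:sc}
X'=-Y+m\big(\Phi(X)+\phi\big),\qquad Y'=X,\qquad Z'=\omega(BZ+\chi),
\end{equation}
with $\phi=\nu^{-3/2}f$ and $\chi=g/\nu$. Let $\delta=\sqrt\nu+\omega$. By \eqref{eq:fg}, as functions of $(X,Y/(1+m),Z)$ on any fixed bounded set,
\begin{equation}\label{eq:C1}
\|\phi\|_{C^1}+\|\chi\|_{C^1}=O(\delta).
\end{equation}
In particular, $Z$ cannot leave the ball $\mathcal B=\{|Z|\le\sqrt\delta\}$ while the other two variables remain in such a set. By Lemma~\ref{lem:upper}, there is $C_0\ge1$ such that
\begin{equation}\label{eq:box}
|X|\le C_0,\qquad|Y|\le C_0(1+m),\qquad Z\in\mathcal B\qquad\text{on }\cA .
\end{equation}

\subsection{Contraction from harmonic to relaxation oscillations}

The contraction of $Z$ over one period tends to zero with $p$, and so does that of the amplitude when $m\to0$. Persistence of hyperbolic cycles therefore does not apply directly. We show that each coupling term is small relative to the contraction with which it competes. We use that $\|I+sB\|\le1-cs$ for small $s>0$, by Lemma~\ref{lem:nf}(i).

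\begin{lem}\label{lem:return}
Take a sequence $p\to0$ with $\nu>0$ and $m\to m_*\in[0,\infty]$. Far enough along it, \eqref{eq:sc} has an exponentially stable periodic orbit that attracts every point of $\cA$ with $|X|\ge\sqrt2$. Its period is $T_{\rm vdP}(m)(1+o(1))$, and the maximum of $X$ on it is $a_{\rm vdP}(m)(1+o(1))$.
\end{lem}

\begin{proof}
\textbf{Case $m_*<\infty$.} On bounded sets, \eqref{eq:sc} converges in $C^1$ to system \eqref{eq:vdp} with parameter $m_*$, together with $Z'=0$. Every solution of the limit system with $(X,Y)\ne0$ crosses the section $\{X=0,\ Y=-R<0\}$ transversally and repeatedly. By \eqref{eq:box} and compactness, the points in the statement reach this section with $(R,Z)\in\mathcal I\times\mathcal B$, for a fixed compact interval $\mathcal I\subset(0,\infty)$.

Integrating the derivatives of $\sqrt{X^2+Y^2}$ and $Z$ over one turn, we write the return map as
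\[
(R,Z)\mapsto(R+m\mathcal R,\ Z+\omega\mathcal Z),\qquad
\mathcal R=\int\frac{X(\Phi+\phi)}{\sqrt{X^2+Y^2}}\,d\tau,\qquad\mathcal Z=\int(BZ+\chi)\,d\tau .
\]
The flows, the transversal return times and the integrands converge in $C^1$. Therefore $\mathcal R=\mathcal R_*(R)+o(1)$ and $\mathcal Z=T_*(R)BZ+o(1)$ in $C^1$ on compact sets, where $T_*>0$ is the limiting return time.

If $m_*=0$, direct integration gives $\mathcal R_*=\pi(R-R^3/4)$. If $m_*>0$, then $R+m_*\mathcal R_*$ is the return map of \eqref{eq:vdp}. In both cases $\mathcal R_*$ has a unique zero $R_*$ and has the sign of $R_*-R$. Also $\mathcal R_*'(R_*)<0$ and $1+m_*\mathcal R_*'>0$. Choose a compact interval $\mathcal I_0$ around $R_*$ on which $\mathcal R'_*<0$, and enlarge $\mathcal I$ to contain it.

Far enough along the sequence, $R+m\mathcal R$ is increasing in $R$ on $\mathcal I\times\mathcal B$. Outside the interior of $\mathcal I_0$, $\mathcal R$ has the sign of $R_*-R$ and is bounded away from zero. Hence $\mathcal I_0\times\mathcal B$ is mapped into itself, and every orbit starting in $\mathcal I\times\mathcal B$ enters it. On $\mathcal I_0\times\mathcal B$,
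\[
\partial_R\mathcal R\le-c,\qquad\partial_Z\mathcal R=o(1),\qquad\partial_R\mathcal Z=o(1),\qquad\partial_Z\mathcal Z=T_*B+o(1).
\]
In the norm $\max\{|R|,|Z|\}$, the derivative of the return map is thus bounded by $\max\{1-cm,1-c\omega\}<1$. Its unique fixed point gives the required orbit. This point solves $\mathcal R=0$, so it tends to $(R_*,0)$, and the period and amplitude tend to those of the limiting orbit through $R_*$.

\textbf{Case $m_*=\infty$.} Put $\sigma=m^{-2}$ and $U=Y/m$. In the time $\tau/m$,
\[
\sigma\dot X=\Phi(X)-U+\phi,\qquad\dot U=X,\qquad\dot Z=\nu(BZ+\chi).
\]
Consider the convex sections
\[
\Sigma_\pm=\{X=\pm\tfrac32,\ \ \tfrac12\le\mp U\le3C_0,\ \ Z\in\mathcal B\},
\]
with norm $\max\{|U|,|Z|\}$. We show in three steps that the flow defines a contraction $\Sigma_+\to\Sigma_-$.

\emph{Step 1: the slow passage.} Start in $\Sigma_+$ at $U=U_0$. While $X\ge\frac12$, $U$ increases and $X\le C_2$, where $C_2>2$ is chosen with $\Phi(C_2)<-3C_0-1$. Since $\Phi(\frac32)>0$, we have $X\ge\frac32$ while $U\le0$. The maximum of $\Phi$ on $X\ge\frac12$ is $\Phi(1)=\frac23$. So $X$ cannot reach $1$ before $U=\frac23-o(1)$, and $X$ decreases at a rate of order $1/\sigma$ once $U$ exceeds $\frac23$ by any fixed amount. Hence $X$ first reaches $\frac12$ at $U_1=\frac23+o(1)$.

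On $[U_0,U_1]$ we use $U$ as the independent variable:
\[
\sigma\frac{dX}{dU}=H:=\frac{\Phi-U+\phi}X,\qquad\frac{dZ}{dU}=\nu J,\qquad J:=\frac{BZ+\chi}X .
\]
By \eqref{eq:C1} and $Z\in\mathcal B$, the quantities $H_Z$, $J$ and $J_X$ are $o(1)$, and
\[
H_X=-\tfrac23X+U/X^2+o(1),\qquad H_U=-1/X+o(1),\qquad J_Z=B/X+o(1).
\]

\emph{Step 2: the variational equation.} Take a tangent vector $(\hat U_0,\hat Z_0)$ to $\Sigma_+$ of norm one. Let $(\hat X,\hat Z)$ be the resulting variation at fixed $U$, and let $\ell=-dX/dU$. Then
\begin{equation}\label{eq:var}
\sigma\frac{d\ell}{dU}=H_X\ell+\frac1X+o(1),\qquad
\sigma\frac{d\hat X}{dU}=H_X\hat X+H_Z\hat Z,\qquad
\frac{d\hat Z}{dU}=\nu(J_X\hat X+J_Z\hat Z).
\end{equation}
At $U_0$, both $\ell$ and $\hat X=\ell\hat U_0$ are $O(1/\sigma)$, and $\hat Z=\hat Z_0-\nu J\hat U_0=\hat Z_0+o(\nu)$.

We argue on the maximal interval on which $|\hat Z|\le2$. For $U\le0$ we have $-C\le H_X\le-\frac12$, so
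\[
|\hat X|\le\frac C\sigma e^{-(U-U_0)/(2\sigma)}+o(1),\qquad|\ell|\le\frac C\sigma e^{-(U-U_0)/(2\sigma)}+C .
\]
Since $U_0\le-\frac12$, the initial values contribute $o(1)$ at $U=0$. Hence $\hat X(0)=o(1)$. Also $\ell(0)\ge c$, because the forcing in the equation for $\ell$ is at least $1/(2C_2)$.

For $U\ge0$ the coefficient $H_X$ changes sign near the fold. However, $\ell$ and $\hat X$ solve scalar linear equations with this same coefficient. The initial value and the forcing are at least $c$ for $\ell$, and are $o(1)$ for $\hat X$. Variation of constants therefore gives
\begin{equation}\label{eq:compare}
\ell>0,\qquad|\hat X|\le o(1)\,\ell\qquad\text{for }U\ge0 .
\end{equation}
The integral of $\ell$ over this range is the decrease of $X$, which is at most $C_2$. Consequently $\int|\hat X|\,dU=O(1)$ over the whole interval considered. By \eqref{eq:var}, $\hat Z=\hat Z_0+O(\nu)$, so that interval is all of $[U_0,U_1]$. Inserting these bounds in \eqref{eq:var} once more,
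\[
\hat Z(U_1)=(I+\nu t_1B)\hat Z_0+o(\nu),\qquad t_1=\int_{U_0}^{U_1}\frac{dU}X\in[c,C].
\]
By \eqref{eq:compare}, the crossing of $X=\frac12$ is transversal, and the variation of $U_1$ is $\hat X(U_1)/\ell(U_1)=o(1)$. This changes the variation of $Z$ at the crossing by $o(\nu)$ only.

\emph{Step 3: the jump.} For $-\frac32\le X\le\frac12$ and $U\ge\frac35$ we have $\Phi-U\le\frac{11}{24}-\frac35<-\frac18$. Using $X$ as the independent variable, the passage from $X=\frac12$ to $X=-\frac32$ is $(U,Z)\mapsto(U+O(\sigma),Z+O(\sigma\nu))$, with both errors measured in $C^1$. Altogether, $\Sigma_+$ is mapped into $\Sigma_-$ with derivative
\begin{equation}\label{eq:half}
(\hat U_0,\hat Z_0)\mapsto\big(o(1),\ (I+\nu t_1B)\hat Z_0+o(\nu)\big),
\end{equation}
uniformly on $\Sigma_+$. The norm of this derivative is at most $1-c\nu$.

\emph{Conclusion.} The change $(X,U)\mapsto(-X,-U)$ preserves the form of the system and the bound \eqref{eq:C1}. So $\Sigma_-\to\Sigma_+$ is also a contraction, and one exponentially stable periodic orbit attracts both sections.

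Now take a point of $\cA$ with, say, $X\ge\sqrt2$. By \eqref{eq:box}, $|U|\le2C_0$ along its solution. As $\dot U=X$, the solution reaches $X=\frac12$. On the way it crosses $X=1$ downward, so $U\ge\frac23-o(1)$ at its first arrival. By Step 3 it then meets $\Sigma_-$.

On the periodic orbit, $U_0=-\frac23+o(1)$ and $\int|H|\,dU=\sigma\int|\ell|\,dU=O(\sigma)$. Hence $X(U)$ converges in measure on $(-\frac23,\frac23)$ to the root of $\Phi(X)=U$ in $(1,2)$, and $t_1\to\int_1^2(X-1/X)\,dX=\frac32-\ln2$. The jumps take time $O(\sigma)$, so the period in $\tau$ is $(3-2\ln2+o(1))m$. At the maximum of $X$ we have $\Phi(X)\ge-\frac23-o(1)$. Together with the convergence in measure, this gives $\max X\to2$.

In both cases, the argument applies also when $\phi=\chi=0$. So $T_{\rm vdP}(m)$ and $a_{\rm vdP}(m)$ have the same asymptotics as the period and amplitude just computed, which proves the last claim.
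\end{proof}

\subsection{Strongly-connected heterogeneous network}

We can now prove the main result.

\begin{theo}\label{th:main}
There are $\eps_0,\mu_0>0$ such that, whenever
\[
0<\eps\le\eps_0\qquad\text{and}\qquad\mu_H(\eps)<\mu\le\mu_0,
\]
model \eqref{eq:model} has the following properties.
\begin{enumerate}
\item[(a)] It has exactly one nonconstant periodic orbit $\Gamma$, and $\Gamma$ is exponentially orbitally stable.
\item[(b)] Every solution converges to $\Gamma$, except those on the stable manifold of the origin, which has codimension two. The basin of $\Gamma$ is thus open, dense and of full measure in $\R^{2N}$. The global attractor is the union of $\Gamma$ and the two-dimensional unstable manifold of the origin.
\item[(c)] On $\Gamma$ there is a scalar periodic function $X(t)$ such that, uniformly in $t$ and for every node $i$,
\[
x_i(t)=\sqrt{\frac{\mu-\mu_H(\eps)}\gamma}\;\Big(v_iX(t)+O(\sqrt\eps+\mu)\Big).
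\]
As $(\eps,\mu)\to0$ in this region, with no restriction on $m$, the amplitude and the period $T$ satisfy
\[
\max_tX(t)=a_{\rm vdP}(m)(1+o(1)),\qquad T=\frac{T_{\rm vdP}(m)}{\sqrt{\bar\kappa\eps}}\,(1+o(1)).
\]
\end{enumerate}
\end{theo}

\begin{proof}
If no choice of $\eps_0,\mu_0$ gave (a) and (b), one of them would fail at every term of a sequence $p\to0$ with $\nu>0$. Pass to a subsequence on which $m$ converges in $[0,\infty]$, and let $\Gamma$ be the orbit of Lemma~\ref{lem:return}. By Lemma~\ref{lem:nf}(iv), $\Gamma$ is exponentially stable in $\R^{2N}$, so its basin is open. By Lemmas~\ref{lem:lower} and~\ref{lem:return}, every compact invariant set other than $\{0\}$ meets this basin.

Apply this to the forward limit set of any solution. Either the solution tends to the origin, or it enters the basin and tends to $\Gamma$. In particular there is no other periodic orbit. The origin is hyperbolic with two unstable eigenvalues, so its stable manifold has codimension two. Next apply it to the backward limit set of a point of $\cA$. That set is $\{0\}$ or contains $\Gamma$, and in the second case stability of $\Gamma$ forces the point to lie on $\Gamma$. So (a) and (b) hold far enough along the subsequence, a contradiction.

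The expansion of $x_i$ follows from Lemma~\ref{lem:nf}(iii), Lemma~\ref{lem:upper} and \eqref{eq:muH}. The last two formulas follow from Lemma~\ref{lem:return} and $\tau=\omega t$, since every sequence $p\to0$ has a subsequence on which $m$ converges.
\end{proof}

Part (c) says that, to leading order, all nodes share one waveform and one phase, even during the fast jumps of a relaxation oscillation. In the setting of \cite[Theorem~3]{jf21} we have $\mu=\alpha+\beta\rho-1$ and $\mu_H(\eps)=\eps$, which gives the following global form of that theorem.

\begin{cor}\label{cor}
Let $A^d=0$, $\alpha_i=\alpha\in[0,1)$ and $\kappa_i=1$, and let $A$ be irreducible with leading eigenvalue $\rho$. There are $\eps_0,\mu_0>0$ such that the following holds for all $\eps\in(0,\eps_0]$. If $\alpha+\beta\rho\le1+\eps$, every solution tends to the origin. If $1+\eps<\alpha+\beta\rho\le1+\mu_0$, almost every solution tends to a unique limit cycle, which satisfies Theorem~\ref{th:main}(c) with $v$ the Perron-Frobenius eigenvector of $A$.
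\end{cor}

\section{Discussion and future directions}

\subsection{Size of the parameter window}

Our proofs do not give explicit values of $\eps_0$ and $\mu_0$. Two examples show that neither can be chosen independently of the network. Both have $S_i=\tanh$, $\alpha_i=0$, $\kappa_i=1$ and $A^d=0$.

For the directed cycle with unit weights, the eigenvalues at the origin solve $\lambda+1+\eps/(\lambda+\eps)=\beta e^{i\vartheta}$, with $\vartheta\in\frac{2\pi}N\mathbb Z$. Fix $\eps\in(0,1)$ and $\beta=1+\eps$, and put $\omega_0=\sqrt{\eps(1-\eps)}$. At $\vartheta=0$ the root $\lambda=i\omega_0$ has ${\rm Re}\,d\lambda/d\vartheta=\beta\eps/(2\omega_0)>0$. So for large $N$ the origin is already unstable at $\mu=\eps$.

Next take four nodes with undirected edges $\{1,2\},\{3,4\}$ of weight $1$ and $\{1,3\},\{2,4\}$ of weight $s$. The patterns $(1,1,1,1)$ and $(1,1,-1,-1)$ define invariant planes. Each carries the dynamics of a single node, with gains $\beta(1+s)=1+\mu$ and $\beta(1-s)$ respectively. For a gain in $(1+\eps,2)$ the only equilibrium of a single node is repelling, so the Poincar\'e-Bendixson Theorem gives a cycle. For any $\mu\in(0,1)$, there are thus two periodic orbits once $s$ and $\eps$ are small.

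Finding the largest window for a given network, or a lower bound for it in terms of the spectral gap, remains open.

\subsection{Relation to dominance analysis}

Dominance analysis \cite{fs} was proposed in \cite{jf21} as a route to a two-dimensional global attractor. Theorem~\ref{th:main}(b) provides such an attractor, but strict $2$-dominance can fail within our window. It would require a gap between the moduli of the second and third Floquet multipliers of $\Gamma$.

Take $N\ge3$ identical nodes on the complete graph. Then $\Gamma$ lies in the synchronization plane, and the variational equation transverse to this plane consists of $N-1$ identical blocks. Let $p\to0$ and $m\to\infty$. By \eqref{eq:half} and Lemma~\ref{lem:nf}(iv), exactly $N-1$ nontrivial multipliers tend to $1$ and the others tend to $0$. Since $N-1\ge2$, the former are copies of one transverse multiplier, so there is no gap.

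\subsection{Signed networks}

If $S$ is a sigmoid, so is $s\mapsto-S(-s)$. For $A^d=0$, our results therefore extend to signed matrices $A$ that become non-negative after changing the signs of some nodes. Those nodes oscillate in anti-phase with the rest. General signed matrices, for which \cite{jf24} gives local results, are not covered.

\subsection{Consequences for circadian rhythmogenesis}

In this model the collective frequency at onset is asymptotic to $\sqrt{\bar\kappa\eps}$, where $\bar\kappa$ averages the cellular rates with the weights $w_iv_i$. Dispersion of these rates does not break the common rhythm. It raises the threshold, to first order, from $\bar\kappa\eps$ to $\theta\eps$. For $\sqrt\eps\ll\mu\ll1$ the period is asymptotic to $(3-2\ln2)\mu/(\bar\kappa\eps)$, so synaptic strength tunes the period while the leading-order amplitude pattern stays fixed. It would be useful to know whether these properties survive slow synaptic interactions.

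\end{document}
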